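\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introqs}{Theorem \ref{thm:qs}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Comp}{\mathscr{C}}
\newcommand{\Cmp}{\mathbf{Cmp}}
\newcommand{\Cond}{\mathbf{Cond}}
\newcommand{\qsCond}{\mathbf{qsCond}}
\newcommand{\CHaus}{\mathbf{CHaus}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Reg}{\mathbf{Fun}_{\mathrm{reg}}}
\newcommand{\catA}{\mathcal{A}}
\newcommand{\catD}{\mathcal{D}}
\newcommand{\catE}{\mathcal{E}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\cmp}[1]{(#1)_{\mathrm{cmp}}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rel}{\rightsquigarrow}
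\newcommand{\step}[1]{\textcircled{\scriptsize #1}}
\newcommand{\diam}{\hfill$\diamond$}

\begin{document}

\title[Condensed sets as an exact completion]{A short proof that condensed
sets are the exact completion of compactological sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18F60, 18E08, 18A25, 46A17, 54B30}
\keywords{Compactological set, condensed set, exact completion, calculus of
relations}

\begin{abstract}
In 2025 B\"ohnlein, Bruske and Wegner answered a question of Hanson by showing
that condensed sets form the ex/reg completion of Waelbroeck's compactological
sets. We give a short proof of their theorem, with and without a cardinality
bound. It rests on one criterion: a condensed set is compactological if and
only if every map into it from a compact space factors through a compact
subobject. The proof uses neither compactly generated spaces, nor
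quasiseparatedness, nor a construction of the completion. The equivalence of
compactological and quasiseparated condensed sets follows from the same
criterion in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

A compactological set is a set covered by a directed system of compact
Hausdorff spaces with matching topologies. The notion comes from functional
analysis, where it was developed by Waelbroeck \cite{Waelbroeck} and
Buchwalter \cite{Buchwalter}. Half a century later Clausen and Scholze
\cite{Condensed} introduced condensed sets, which are sheaves on compact
Hausdorff spaces. They remarked in \cite[Lecture II]{Complex} that the older
notion matches that of a quasiseparated condensed set, and that every condensed
set is a quotient of a quasiseparated one by a quasiseparated equivalence
relation.

\smallskip

B\"ohnlein, Bruske and Wegner proved the first remark in detail
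\cite[Thm 3.15]{BBW} and turned the second into a universal property: condensed
sets are the ex/reg completion of compactological sets \cite[Thm 4.13]{BBW}.
Their proof is the only one we know of. It attaches a compactly generated weak
Hausdorff space to each compactological set, computes products and
coequalizers of compactological sets, and derives the regularity of their
category from the corresponding theorem for such spaces. It then identifies
compactological with quasiseparated condensed sets, using the comparison
\cite[Thm 2.16]{Condensed} between quasiseparatedness and the weak Hausdorff
property. Finally it appeals to Succi Cruciani's construction \cite{Succi} of
the completion. The purpose of this note is to show that all of these steps can
be avoided.

\smallskip

Here is an outline. Section \ref{sec:sheaves} contains the definitions and shows
that the restricted Yoneda functor $\yo$ embeds compactological sets fully
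faithfully into condensed sets. In Section \ref{sec:criterion} we prove that a
condensed set $Z$ lies in the essential image of $\yo$ precisely if
\begin{equation}\label{star}\tag{$\star$}
\begin{gathered}
\text{every morphism $S\to Z$ from a compact space factors}\\[-2pt]
\text{through a monomorphism $K\to Z$ from a compact space.}
\end{gathered}
\end{equation}
This is the only place where the axioms of a compactology have to be verified.
Condition \eqref{star} passes at once to finite products and to subobjects, and
it holds for sums of compact spaces. It also gives the first of the two
theorems of \cite{BBW}, which for us is a by-product and is not used afterwards.
Here and below $\kappa$ is an uncountable strong limit cardinal, and $\cmp{Z}$
is the set $Z(*)$ together with the ranges of all morphisms from compact spaces
to $Z$.

\begin{introqs}
The functors $\yo$ and $\cmp{-}$ are mutually quasi-inverse equivalences between
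$\Cmp_\kappa$ and $\qsCond_\kappa$, and likewise between $\Cmp$ and $\qsCond$.
\end{introqs}

In Section \ref{sec:completion} we see that the closure properties of
\eqref{star} already make the category of compactological sets regular, and we
check the universal property by a short computation with relations. This yields
the main theorem.

\begin{intromain}
The category $\Cmp_\kappa$ is regular. The functor
$\yo\colon\Cmp_\kappa\to\Cond_\kappa$ is fully faithful and regular, so that it
preserves coequalizers of kernel pairs, and it exhibits $\Cond_\kappa$ as the
ex/reg completion of $\Cmp_\kappa$. The same holds for
$\yo\colon\Cmp\to\Cond$.
\end{intromain}

Several of the ideas are borrowed. Condition \eqref{star} is a form of Clausen
and Scholze's description of quasiseparated condensed sets as filtered unions of
compact spaces, see \cite[Prop 2.9]{Complex} and \cite[Prop 1.2(4)]{Analytic};
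compare also \cite[Prop 2.25]{BBW}. The plan of combining closure under
subobjects with covers by sums of compact spaces is that of
\cite[Lecture II]{Complex} and of the last step in \cite{BBW}. The recognition
principle for ex/reg completions in Proposition \ref{prop:recognition} is known,
see Gran and Lack \cite{GranLack} and compare \cite[Sec 5]{BergMoerdijk}. The
relational method by which we prove it goes back to \cite{Succi,FreydScedrov}.
Our contribution is to tie \eqref{star} directly to Buchwalter's axioms and to
run the whole argument through it.

\smallskip

None of the results just named is assumed. Besides elementary topology we use
only the exactness of sheaf categories, the basic rules for composing relations
and, in the unrestricted case, the change-of-cardinal result
\cite[Prop 2.9]{Condensed} on which the definition of $\Cond$ is based. These
facts are stated in Remarks \ref{rmk:facts} and \ref{rmk:relations}. For the
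history of the subject, including Hanson's question and Stempfhuber's account of
the quasiseparated case, we refer to \cite{BBW}.

\section{Compactological sets as sheaves}\label{sec:sheaves}

Compact spaces are Hausdorff by convention, and $*$ is the one-point space. We
write $\CHaus_\kappa$ for the category of \emph{$\kappa$-small} compact spaces,
i.e., those of cardinality less than $\kappa$.

\begin{dfn}[Buchwalter {\cite[Dfn 1.1.1]{Buchwalter}}, see
{\cite[Dfns 2.1 and 2.9]{BBW}}]\label{dfn:cmp}
A \emph{compactological set} $C=(X,\Comp)$ consists of a set $X$ and a non-empty
set $\Comp$ of subsets of $X$, each equipped with a compact topology, such that:
\begin{enumerate}
\item[(C1)] Every point of $X$ lies in a member of $\Comp$.
\item[(C2)] Any two members of $\Comp$ are contained in a third.
\item[(C3)] If $K\subseteq L$ are members of $\Comp$, then $K$ is a topological
subspace of $L$.
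\item[(C4)] Closed subsets of members of $\Comp$ belong to $\Comp$.
\end{enumerate}
A \emph{morphism} $(X,\Comp)\to(X',\Comp')$ is a map $X\to X'$ which sends each
member of $\Comp$ continuously onto a member of $\Comp'$. This defines the
category $\Cmp$. Its full subcategory $\Cmp_\kappa$ consists of the objects for
which all members of $\Comp$ are $\kappa$-small.\diam
\end{dfn}

By (C3) and (C4), we may replace `onto' by `into' in the definition of a
morphism. For the same reason the closed subsets of $K\in\Comp$ are exactly the
members of $\Comp$ contained in $K$, so $\Comp$ determines the topologies. A
compact space is regarded as a compactological set by means of all its closed
subsets.

\begin{dfn}[{\cite[Dfn 2.1 and Prop 2.3]{Condensed}}]\label{dfn:cond}
The category $\Cond_\kappa$ of \emph{$\kappa$-condensed sets} is the category of
sheaves on $\CHaus_\kappa$, the covers being the finite jointly surjective
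families. Explicitly, its objects are the functors
$Z\colon\CHaus_\kappa^{\mathrm{op}}\to\Set$ which turn finite disjoint unions
into products and for which
\[
Z(S)\longrightarrow Z(T)\rightrightarrows Z(T\times_ST)
\]
is an equalizer whenever $T\to S$ is surjective. For a morphism $\eta$ we denote
by $\eta_*$ its component at $*$.\diam
\end{dfn}

\begin{rmk}\label{rmk:facts}
We need the following standard facts.
\begin{enumerate}
\item As a Grothendieck topos, $\Cond_\kappa$ is Barr-exact (see Definition
\ref{dfn:exreg}), its epimorphisms are regular, and its limits are computed
pointwise \cite[Ch III, IV and Appendix]{MacLaneMoerdijk}. The conditions in
Definition \ref{dfn:cond} involve only finite limits. Hence a pointwise directed
union of $\kappa$-condensed sets is $\kappa$-condensed, and it is their colimit.

\item Representable functors are sheaves, because continuous surjections of
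compact spaces are quotient maps. We identify $S\in\CHaus_\kappa$ with the sheaf
it represents, and elements of $Z(S)$ with morphisms $S\to Z$. The full
embedding $\CHaus_\kappa\subseteq\Cond_\kappa$ preserves finite limits. By
Definition \ref{dfn:cond} it also preserves finite coproducts and sends
surjections to regular epimorphisms.

\item For uncountable strong limit cardinals $\kappa<\kappa'$, the restriction
functor $\Cond_{\kappa'}\to\Cond_\kappa$ has a left adjoint $\Lambda$ which is
fully faithful and preserves finite limits \cite[Prop 2.9]{Condensed}. The
category $\Cond$ is by definition the directed union of the $\Cond_\kappa$ along
these functors \cite[Dfn 2.11]{Condensed}. Thus every finite diagram in $\Cond$
lies in some $\Cond_\kappa$, and its limit and colimit can be computed there.
Consequently $\Cond$ is Barr-exact and its epimorphisms are regular. By
adjunction and Yoneda's lemma we have $\Lambda S\cong S$ for
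$S\in\CHaus_\kappa$, so the statements about the embedding in (2) also hold for
$\CHaus\subseteq\Cond$.\diam
\end{enumerate}
\end{rmk}

\begin{lem}\label{lem:yoneda}
The formula $\yo(C)(S)=\Cmp(S,C)$ defines a fully faithful functor
$\yo=\yo_\kappa\colon\Cmp_\kappa\to\Cond_\kappa$. As $\kappa$ varies, these
functors assemble into a fully faithful functor $\yo\colon\Cmp\to\Cond$.
\end{lem}

\begin{proof}
\step1 Let $C=(X,\Comp)$. The elements of $\yo(C)(S)$ are the maps $S\to X$
which send $S$ continuously into some $K\in\Comp$. By (C2) and (C3) this says
that
\begin{equation}\label{eq:union}
\yo(C)=\bigcup_{K\in\Comp}K
\end{equation}
is a pointwise directed union of representables. In particular it is
$\kappa$-condensed.

\smallskip

\step2 By (C1) we have $\yo(C)(*)=X$, so $\yo$ is faithful. Let
$\eta\colon\yo(C)\to\yo(C')$ be a morphism. Naturality with respect to the
points $*\to S$ gives $\eta_S(\varphi)=\eta_*\circ\varphi$ for all
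$\varphi\in\yo(C)(S)$. Taking for $\varphi$ the inclusions of the members of
$\Comp$, we see that $\eta_*$ is a morphism $C\to C'$. The same formula then
says that $\eta=\yo(\eta_*)$.

\smallskip

\step3 Let $C\in\Cmp_\kappa$ and $\kappa<\kappa'$. Then $\yo_{\kappa'}(C)$
restricts to $\yo_\kappa(C)$. Since $\Lambda$ preserves colimits and
\eqref{eq:union} holds for both cardinals, the counit
$\Lambda\yo_\kappa(C)\to\yo_{\kappa'}(C)$ is the colimit of the isomorphisms
$\Lambda K\to K$ for $K\in\Comp$. So the counits identify the functors
$\yo_\kappa$ with one another. As $\Cmp$ is the union of the $\Cmp_\kappa$, the
last claim follows.
\end{proof}

\section{Unions of compact subobjects are compactological}\label{sec:criterion}

Every statement of this section has two readings: one in $\Cond_\kappa$, with
all compact spaces $\kappa$-small, and one in $\Cond$, without a bound. We prove
both.

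\begin{dfn}
A \emph{compact subobject} of a condensed set $Z$ is a monomorphism $K\to Z$
from a compact space. We call $Z$ \emph{compactological} if it lies in the
essential image of $\yo$.\diam
\end{dfn}

Condition \eqref{star} asks that every $\varphi\colon S\to Z$ with $S$ compact
can be written as $\varphi=ig$ with a compact subobject $i\colon K\to Z$.
Replacing $K$ by $g(S)$, we may then always take $g$ to be surjective.

\begin{prop}\label{prop:criterion}
A condensed set $Z$ is compactological if and only if it satisfies
\eqref{star}. In this case
\[
\cmp{Z}:=\bigl(Z(*),\ \{\ran\varphi_*\mid \varphi\colon S\to Z,\
S\text{ compact}\}\bigr)
\]
is a compactological set, and $\varphi\mapsto\varphi_*$ is an isomorphism
$Z\to\yo(\cmp Z)$.
\end{prop}

\begin{proof}
We first work in $\Cond_\kappa$. By \eqref{eq:union}, every $\yo(C)$ satisfies
\eqref{star}. Conversely, let $Z$ satisfy \eqref{star}. Applying the condition
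to a disjoint union of two compact spaces, we find:
\begin{equation}\label{starstar}\tag{$\star\star$}
\begin{gathered}
\text{any two morphisms from compact spaces to $Z$}\\[-2pt]
\text{factor through a common compact subobject.}
\end{gathered}
\end{equation}

\step1 For a compact subobject $i\colon K\to Z$ the map $i_*$ is injective, and
we use it to transport the topology of $K$ to $\ran i_*\subseteq Z(*)$. Let
$\Comp$ be the set of these ranges. By \eqref{starstar}, two compact subobjects
$i\colon K\to Z$ and $i'\colon K'\to Z$ factor through a third one,
$j\colon L\to Z$. The maps $K\to L\leftarrow K'$ are continuous injections of
compact spaces, hence embeddings. So $\ran i_*$ and $\ran i'_*$ are both
topological subspaces of $\ran j_*$. This shows that the topology of a member of
$\Comp$ does not depend on its presentation, and it proves (C2) and (C3). Axiom
(C4) holds since a compact subobject can be restricted to a closed subspace.
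Finally, \eqref{star} for $S=*$ gives (C1), and for $S=\varnothing$ it gives
$\Comp\neq\varnothing$. Thus $C:=(Z(*),\Comp)$ belongs to $\Cmp_\kappa$.

\smallskip

\step2 By construction, $\yo(C)(S)$ consists of the maps $i_*\circ g=(ig)_*$,
where $i\colon K\to Z$ is a compact subobject and $g\colon S\to K$ is
continuous. By \eqref{star}, the assignment $\varphi\mapsto\varphi_*$ is
therefore a well-defined surjection $Z(S)\to\yo(C)(S)$, natural in $S$. Suppose
that $\varphi_*=\psi_*$. By \eqref{starstar} we can write $\varphi=ig$ and
$\psi=ih$ with the same compact subobject $i$. As $i_*$ is injective, we get
$g=h$ and hence $\varphi=\psi$. So $Z\cong\yo(C)$. The ranges of the morphisms
$S\to C$ are exactly the members of $\Comp$, whence $C=\cmp Z$.

\smallskip

\step3 Now we work in $\Cond$. A morphism $S\to\yo(C)$ lies in some
$\Cond_\kappa$ with $S\in\CHaus_\kappa$ and $C\in\Cmp_\kappa$, and it has the
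required factorization there. Conversely, let $Z$ satisfy \eqref{star} in
$\Cond$. Since $g$ may be taken surjective, $K$ can be chosen $\kappa$-small
whenever $S$ is. Hence $Z$ satisfies \eqref{star} in every $\Cond_\kappa$ that
contains it, and the first two steps apply.
\end{proof}

The next result contains all that we need to know for the main theorem.

\begin{prop}\label{prop:closure}
Finite products and subobjects of compactological condensed sets are
compactological. Every condensed set is the target of a regular epimorphism from
a compactological one.
\end{prop}

\begin{proof}
In each case we check \eqref{star}.

\smallskip

\step1 The terminal object is the compact space $*$. If the two components of
$S\to Z\times Z'$ factor through compact subobjects $K\to Z$ and $K'\to Z'$,
then the morphism itself factors through the compact subobject
$K\times K'\to Z\times Z'$.

\smallskip

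\step2 Let $Z$ satisfy \eqref{star}, let $m\colon W\to Z$ be a monomorphism and
let $\varphi\colon S\to W$ be given. Write $m\varphi=ig$ with a compact
subobject $i\colon K\to Z$ and a surjection $g\colon S\to K$. As $m$ is monic,
$\varphi$ coequalizes the kernel pair of the regular epimorphism $g$. So
$\varphi=dg$ for some $d\colon K\to W$. Cancelling $g$ gives $md=i$, and
therefore $d$ is monic.

\smallskip

\step3 Given $Z$, fix $\kappa$ with $Z\in\Cond_\kappa$. Let
$(\varphi_a\colon S_a\to Z)_{a\in A}$ be the family of all morphisms to $Z$ from
the objects of a skeleton of $\CHaus_\kappa$. Let $P\in\Cond_\kappa$ be the
pointwise directed union of the compact spaces $\coprod_{a\in B}S_a$, where $B$
runs through the finite subsets of $A$. Then $P$ satisfies \eqref{star} in
$\Cond_\kappa$ by construction. The $\varphi_a$ induce a morphism $P\to Z$ all
of whose components are surjective. It is thus an epimorphism, and hence
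regular.
\end{proof}

We pause to compare \eqref{star} with quasiseparatedness. The reader who is
interested only in the main theorem may continue with Section
\ref{sec:completion}.

\begin{dfn}[{\cite[Dfns 2.5 and 2.6]{Complex}}]
A condensed set is \emph{quasicompact} if it admits an epimorphism from a
compact space; the equivalent formulation by finite subcovers is explained in
loc.\ cit. A condensed set $Z$ is \emph{quasiseparated} if $S\times_ZS$ is
quasicompact for every pair of morphisms $S\rightrightarrows Z$ from a compact
space. These objects form the full subcategories $\qsCond_\kappa$ and
$\qsCond$.\diam
\end{dfn}

\begin{thm}\label{thm:qs}
The functors $\yo$ and $\cmp{-}$ are mutually quasi-inverse equivalences between
$\Cmp_\kappa$ and $\qsCond_\kappa$, and likewise between $\Cmp$ and $\qsCond$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:yoneda} and Proposition \ref{prop:criterion}, $\yo$ is an
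equivalence onto the full subcategory defined by \eqref{star}, with
quasi-inverse $Z\mapsto\cmp Z$, $\eta\mapsto\eta_*$. It remains to see that
\eqref{star} is equivalent to quasiseparatedness.

\smallskip

\step1 If $Z$ satisfies \eqref{star}, then two morphisms $S\rightrightarrows Z$
factor through a common compact subobject $L$ by \eqref{starstar}. Hence
$S\times_ZS=S\times_LS$ is a compact space.

\smallskip

\step2 Let $Z$ be quasiseparated and let $R\subseteq S\times S$ be the kernel
pair of some $\varphi\colon S\to Z$. Following \cite[Lem 2.7]{Complex}, choose
an epimorphism $T\to R$ with $T$ compact, and let $E$ be the range of the
continuous map $T\to R\to S\times S$. Both $R$ and $E$ are the image of this
morphism in condensed sets, so $R=E$. In particular $E$ is a closed equivalence
relation on $S$, and so $S/E$ is compact \cite[Ch I, \S10.4]{Bourbaki}. The
regular epimorphism $S\to S/E$ has the same kernel pair as $\varphi$. Therefore
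$\varphi$ factors through a monomorphism $S/E\to Z$.
\end{proof}

\section{The exact completion of compactological sets}\label{sec:completion}

The rest of the argument is purely categorical. As is customary for
equivalences of large categories, we allow ourselves to make one choice for each
object.

\begin{dfn}[see {\cite[Dfns 4.6 and 4.12]{BBW}}]\label{dfn:exreg}
A category is \emph{regular} if it has finite limits and coequalizers of kernel
pairs, and if pullbacks of regular epimorphisms are regular epimorphisms. It is
\emph{Barr-exact} if, moreover, all internal equivalence relations are kernel
pairs. The functors which preserve finite limits and regular epimorphisms are
called \emph{regular}; together with all natural transformations they form the
categories $\Reg(-,-)$. A fully faithful regular functor $\catA\to\catE$ from a
regular to a Barr-exact category is an \emph{ex/reg completion} if the
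restriction functor
\[
\Reg(\catE,\catD)\longrightarrow\Reg(\catA,\catD)
\]
is an equivalence for every Barr-exact category $\catD$.\diam
\end{dfn}

\begin{rmk}\label{rmk:relations}
We recall the rules for relations in a regular category, see
\cite[1.56]{FreydScedrov} or \cite[Sec A3.1]{Elephant}. A \emph{relation}
$r\colon X\rel Y$ is a subobject of $X\times Y$, and morphisms are identified
with their graphs. Relations have an associative composition, written $sr$ for
`first $r$, then $s$', whose units $1_X$ are the diagonals. They also have
intersections, and converses $r^\circ$ with $(sr)^\circ=r^\circ s^\circ$.
Regular functors preserve all of this structure. Moreover:
\begin{enumerate}
\item[(R1)] A relation $r$ is a morphism iff $1\subseteq r^\circ r$ and
$rr^\circ\subseteq1$. A morphism $f$ is a regular epimorphism iff $ff^\circ=1$.
\item[(R2)] For morphisms $f$ and $g$, the relation $g^\circ rf$ is the inverse
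image of $r$ under $f\times g$. In particular, $f^\circ f$ is the kernel pair of
$f$.
\item[(R3)] A pair of morphisms $a\colon W\to X$, $b\colon W\to Y$ is a pullback
of $f\colon X\to Z$ and $g\colon Y\to Z$ iff $ba^\circ=g^\circ f$ and
$a^\circ a\cap b^\circ b=1$. Indeed, the first equation says that $(a,b)$ has
image $X\times_ZY$, and the second says that $(a,b)$ is monic.\diam
\end{enumerate}
\end{rmk}

The following recognition principle is known, see \cite{GranLack}. We prove it
directly, without first constructing a completion.

\begin{prop}\label{prop:recognition}
Let $\catE$ be Barr-exact and let $\catA\subseteq\catE$ be a full subcategory
which is closed under finite products and subobjects. Assume that every
$X\in\catE$ admits a regular epimorphism $p_X\colon P_X\to X$ with
$P_X\in\catA$. Then $\catA$ is regular and its inclusion into $\catE$ is an
ex/reg completion.
\end{prop}

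\begin{proof}
We choose $p_X=\id_X$ for $X\in\catA$.

\smallskip

\step1 \emph{Regularity.} Equalizers and images are subobjects, so $\catA$ is
closed under finite limits and images. If a morphism of $\catA$ is a regular
epimorphism in $\catE$, then it is the coequalizer of its kernel pair, which
lies in $\catA$; so it is a regular epimorphism in $\catA$. Conversely, a
regular epimorphism of $\catA$ factors through no proper subobject of its
target, so its image in $\catE$ is the whole target. Hence $\catA$ inherits
regularity from $\catE$ and the inclusion is regular. The relations between
objects of $\catA$, and the operations on them, are the same in both categories.

\smallskip

\step2 \emph{Every regular functor $F\colon\catA\to\catD$ to a Barr-exact
category extends to a regular functor on $\catE$.} For a relation
$r\colon X\rel Y$ in $\catE$ put $r^p:=p_Y^\circ\,r\,p_X$. This is a relation
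$P_X\rel P_Y$ in $\catA$. From $p_Xp_X^\circ=1$ and (R2) we get
\begin{equation}\label{eq:rules}
r=p_Y\,r^p\,p_X^\circ,\qquad (sr)^p=s^pr^p,\qquad (r^\circ)^p=(r^p)^\circ,
\qquad (r\cap s)^p=r^p\cap s^p.
\end{equation}
In particular $r\mapsto r^p$ is injective. The relation $1_X^p$ is the kernel
pair of $p_X$, so $F(1_X^p)$ is an equivalence relation on $FP_X$. As $\catD$ is
Barr-exact, there is a regular epimorphism $q_X\colon FP_X\to GX$ onto some
object $GX$ such that
\[
q_X^\circ q_X=F(1_X^p).
\]
For $X\in\catA$ we take $q_X=\id_{FX}$. For $t\colon GX\rel GY$ put
$t^q:=q_Y^\circ\,t\,q_X$. The rules \eqref{eq:rules} hold with $q$ in place of
$p$. Now define $Gr:=q_Y\,F(r^p)\,q_X^\circ$. Then
\begin{equation}\label{eq:key}
(Gr)^q=F(1_Y^p)\,F(r^p)\,F(1_X^p)=F(r^p).
\end{equation}
The operations $(-)^p$, $F$ and $(-)^q$ preserve composites, converses and
intersections, and $(-)^q$ is injective. By \eqref{eq:key}, $G$ preserves them
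too; for instance,
\[
(Gs\,Gr)^q=F(s^p)F(r^p)=F((sr)^p)=(G(sr))^q.
\]
In the same way $(G1_X)^q=F(1_X^p)=(1_{GX})^q$ gives $G1_X=1_{GX}$. Since $G$
preserves intersections, it preserves inclusions. By (R1) and (R3), $G$
therefore restricts to a functor $\catE\to\catD$ which preserves regular
epimorphisms and pullbacks. It agrees with $F$ on $\catA$, and so it preserves
the terminal object as well. Thus $G$ is a regular extension of $F$.

\smallskip

\step3 \emph{For regular functors $G,H\colon\catE\to\catD$, every natural
transformation $\alpha\colon G|_\catA\to H|_\catA$ extends uniquely to $\catE$.}
The kernel pair of $p_X$ lies in $\catA$, and $G(p_X)$ is the coequalizer of its
image under $G$. By naturality of $\alpha$, the morphism $H(p_X)\alpha_{P_X}$
coequalizes this image too. So there is a unique $\beta_X\colon GX\to HX$ with
\[
\beta_X\,G(p_X)=H(p_X)\,\alpha_{P_X}.
\]
Every extension of $\alpha$ has to satisfy this equation, and
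$\beta_X=\alpha_X$ for $X\in\catA$. To see that $\beta$ is natural, let
$f\colon X\to Y$ be given. Let $Q$ be the pullback of $fp_X$ and $p_Y$, with
projections $u\colon Q\to P_X$ and $v\colon Q\to P_Y$. Then
$Q\subseteq P_X\times P_Y$ lies in $\catA$, and
\[
\beta_Y\,G(fp_Xu)=\beta_Y\,G(p_Yv)=H(p_Yv)\,\alpha_Q
=H(fp_Xu)\,\alpha_Q=H(f)\,\beta_X\,G(p_Xu).
\]
Being a pullback of $p_Y$, the morphism $u$ is a regular epimorphism. Hence
$G(p_Xu)$ is epic, and we conclude that $\beta_YG(f)=H(f)\beta_X$.

\smallskip

By \step2 the restriction functor is surjective on objects, and by \step3 it is
fully faithful.
\end{proof}

\begin{thm}\label{thm:main}
The category $\Cmp_\kappa$ is regular. The functor
$\yo\colon\Cmp_\kappa\to\Cond_\kappa$ is fully faithful and regular, so that it
preserves coequalizers of kernel pairs, and it exhibits $\Cond_\kappa$ as the
ex/reg completion of $\Cmp_\kappa$. The same holds for
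$\yo\colon\Cmp\to\Cond$.
\end{thm}

\begin{proof}
Let $\catE$ be $\Cond_\kappa$ or $\Cond$; it is Barr-exact by Remark
\ref{rmk:facts}. By Lemma \ref{lem:yoneda}, $\yo$ is an equivalence from
$\Cmp_\kappa$, respectively $\Cmp$, onto the full subcategory
$\catA\subseteq\catE$ of compactological objects. By Proposition
\ref{prop:closure}, this subcategory satisfies the hypotheses of Proposition
\ref{prop:recognition}.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item In the restricted case, the proof of Theorem \ref{thm:main} used only that
$\CHaus_\kappa$ is essentially small and closed under homeomorphisms, finite
products, finite disjoint unions and closed subspaces. So for every class
$\mathcal K$ of compact spaces with these properties, the sheaves on
$\mathcal K$ form the ex/reg completion of the category of compactological sets
with $\Comp\subseteq\mathcal K$. In particular, for sheaves on $\CHaus_\kappa$
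the bound $\kappa$ may be any infinite cardinal. Taking the metrizable compact
spaces gives the theorem for light condensed sets.

\item Let $\mathcal K$ be the class of $\kappa$-small profinite sets. Its
sheaves are again the $\kappa$-condensed sets \cite[Prop 2.3]{Condensed}. Hence
$\Cond_\kappa$ is already the ex/reg completion of the category of those objects
of $\Cmp_\kappa$ whose members are totally disconnected. For this class the
analogue of Theorem \ref{thm:qs} is false: $[0,1]$ is quasiseparated, but a
surjection from the Cantor set onto it does not factor through an injection from
a profinite set. So the completion theorem holds even where the description by
quasiseparatedness fails.\diam
\end{enumerate}
\end{rmk}

\end{document}
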